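\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The multiplication formula with three parameters]{A short proof of the multiplication formula for affine quantum Schur algebras with three parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

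\begin{document}

\begin{abstract}
We give a short proof of the formula of Luo and Yu for multiplication by a tridiagonal basis element in the quantum Schur algebra of affine type C with three parameters. The outer sum in the formula comes from cutting one double coset into smaller ones. The inner sum comes from carrying one sorted string of letters through another, and is evaluated by the quantum Pascal rule. Only textbook facts on Coxeter groups and their Hecke algebras are assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Beilinson, Lusztig and MacPherson \cite{BLM90} recovered quantum $\mathfrak{gl}_n$ from the quantum Schur algebras of type A by means of closed formulas for multiplication by Chevalley generators. In affine type these generators no longer suffice \cite{Lu99}. Du and Fu \cite{DF15} found the formulas needed in affine type A, where the generators are indexed by bidiagonal matrices.

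In affine type C the generators are indexed by tridiagonal matrices, and the problem is harder. For equal parameters it was solved geometrically by Fan and Li \cite{FL19}, and through Hecke algebras by Fan, Lai, Li, Luo and Wang \cite{FLLLW23}. Unequal parameters were treated in finite type by Lai and Luo \cite{LL21}. Luo and Yu \cite{LY25} then extended the formula of \cite{FLLLW23} to three independent parameters. This is the central result of their paper, and their stabilization procedure rests on it. Geometric realizations with unequal parameters have since appeared in \cite{LXY26,LSY26}.

The proof in \cite{LY25}, which is the only one we know for three parameters, follows Chapters 3 and 4 of \cite{FLLLW23}. It writes the product as a sum over coset representatives $w$, and expands each summand over certain products $\sigma$ of disjoint transpositions. This requires a multiplication theorem in the Hecke algebra and a length identity \cite[Theorem 3.3, Corollary 3.5]{FLLLW23}. The terms are then collected along two maps $w\mapsto T$ and $\sigma\mapsto S$ with values in matrices. The fibres of the first are summed in \cite[Lemma 3.7]{LY25}, with a separate computation at each end of the Dynkin diagram. The second is handled by \cite[Lemmas 4.6, 4.8, 4.10]{FLLLW23}.

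\subsection{Main result}
\subsubsection{Multiplication formula}
We prove the formula of Luo and Yu in its original form and generality, without any of the results just listed. The notation is explained in Sections~\ref{sec:pre} and~\ref{sec:mult}.

\begin{thmA}[Theorem~\ref{thm:main}; {\cite[Theorem A]{LY25}}]
Suppose that $B\in\Xi_{n,d}$ is tridiagonal. For every $A\in\Xi_{n,d}$ with $\mathrm{row}_\fc(A)=\mathrm{col}_\fc(B)$,
\[
e_Be_A=\sum_{T\in\Theta_{B,A}}\sum_{S\in\Gamma_T}(q^{-2}-1)^{n(S)}q_0^{\alpha_0}q_1^{\alpha_1}q^{\alpha}
\frac{[A^{(T-S)}]^!_\fc}{[A-T_\theta]^!_\fc[S]^![T-S]^!}\llbracket S\rrbracket\,e_{A^{(T-S)}}.
\]
\end{thmA}

The equal parameter formula of \cite{FLLLW23} is a specialization, so it receives a new proof as well. We do not revisit the canonical bases and stabilization algebras of \cite{LY25}.

\subsubsection{Method}
We never sum over $w$ or $\sigma$. There are two steps.

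First, the matrices $T$ label the smaller double cosets into which the double coset of $A$ splits. Each of these contributes a single sorted word, and the denominator attached to it is the Poincar\'e polynomial of a stabilizer (Proposition~\ref{prop:rough}).

Second, $B$ acts on this word by carrying sorted strings of letters through one another. Because the strings are sorted, a carried letter causes at most one exchange, and $S$ records the letters exchanged. Removing the last carried letter gives a recursion, which turns out to be the quantum Pascal rule (Lemma~\ref{lem:cross}). The parameters $q_0$ and $q_1$ play no part in this step.

\subsubsection{Sources of the ideas}
The subdivision of intervals in \S\ref{sec:rough}, the factorization \eqref{eq:factor} and the combinatorial data in the formula come from \cite{FLLLW23}, which builds on \cite{DF15}. Words are the usual basis of tensor space \cite{Jim86,FLLLWW20}. Our normalization of the Hecke generators is the one used for Markov chains \cite{DR00,Bu20}. With it, the product in Lemma~\ref{lem:cross} is a rectangle of the stochastic six vertex model \cite[\S3.4]{Bu20}; related $R$-matrix entries are computed, in another form, in \cite{BM16}. The recursion is of the kind satisfied by the $q$-rook numbers of Garsia and Remmel \cite{GR86}. The order of the steps follows the description of a type A basis element by splits, crossings and merges, as in \cite{Br24}. No theorem from these works enters the computation.

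\subsection{Organization}
Section~\ref{sec:pre} contains the definitions and the standard facts that we assume. Theorem A is proved in Section~\ref{sec:mult}. The appendix, which is not needed for the proof, expresses the exponents through matrix entries.

\section{Preliminary}\label{sec:pre}

\subsection{Notation}
Throughout, $r\ge0$ and $d\ge2$ are integers, $n=2r+2$ and $D=2d+2$. We write $[a..b]$ for an interval of integers, and $0\in\N$. In the ring $\mathbb{A}=\Z[q^{\pm1/2},q_0^{\pm1/2},q_1^{\pm1/2}]$ put
\[
u=q^{-2},\qquad u_0=q_0^{-1}q_1^{-1},\qquad u_1=\dots=u_{d-1}=u,\qquad u_d=q_0q_1^{-1}.
\]
The quantum numbers are
\begin{gather*}
[m]=\frac{u^m-1}{u-1},\qquad [m]^!=[1][2]\cdots[m],\qquad \qb mk=\frac{[m][m-1]\cdots[m-k+1]}{[k]^!},\\
[m]^!_{\fc_0}=[m]^!\prod_{k=0}^{m-1}(1+u_0u^k),\qquad [m]^!_{\fc_1}=[m]^!\prod_{k=0}^{m-1}(1+u_du^k).
\end{gather*}
For a finitely supported vector $t=(t_j)_{j\in\Z}$ let $|t|=\sum_jt_j$ and $t_{<j}=\sum_{k<j}t_k$, and define $t_{\le j}$, $t_{>j}$, $t_{\ge j}$ likewise. The unit vectors are $\ve_j$, and $\qb ts=\prod_j\qb{t_j}{s_j}$. Inequalities between vectors or matrices are entrywise. The $i$-th row of a matrix $X$ is $X_i$.

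\subsection{Affine Weyl group}
Let $W$ be the group of permutations of $\Z$ that commute with $p\mapsto-p$ and $p\mapsto p+D$. Its elements fix $0$ and $d+1$. It is a Coxeter group of type $\widetilde C_d$, whose simple reflections $\sigma_0$, $\sigma_k$ $(0<k<d)$ and $\sigma_d$ are the symmetric periodic extensions of the transpositions $(-1,1)$, $(k,k+1)$ and $(d,d+2)$. Let $\ell_{\fc_0}(w)$, $\ell_\fa(w)$ and $\ell_{\fc_d}(w)$ count these three kinds of factors in a reduced expression of $w$. Their sum is the length $\ell(w)$. Put
\[
u_w=u_0^{\ell_{\fc_0}(w)}u^{\ell_\fa(w)}u_d^{\ell_{\fc_d}(w)}.
\]

An \emph{interval partition} $\delta$ is a partition of $\Z$ into finite intervals, its \emph{blocks}, which are permuted by $p\mapsto-p$ and $p\mapsto p+D$. Empty blocks are harmless and will be allowed. The elements of $W$ preserving every block form a standard parabolic subgroup $W_\delta$, generated by the $\sigma_k$ for which $k$ and $k+1$ share a block. It is the product of a symmetric group for each block inside $[1..d]$ and of two Weyl groups of type C.

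We use three standard facts.
\begin{enumerate}
\item[(W1)] For $0\le k\le d$, we have $\ell(\sigma_kw)>\ell(w)$ if and only if $w^{-1}(k)<w^{-1}(k+1)$. See \cite[\S8.4]{BB05}, where the fixed points $d+1+D\Z$ are deleted from $\Z$.
\item[(W2)] A double coset of standard parabolic subgroups $W_\delta$ and $W_\nu$ has a unique shortest element $g$. Let $Y$ be the set of shortest representatives of $W_\delta/(W_\delta\cap gW_\nu g^{-1})$. Each element of $W_\delta gW_\nu$ is uniquely $ygz$ with $y\in Y$ and $z\in W_\nu$, and its length is $\ell(y)+\ell(g)+\ell(z)$. Taking one subgroup trivial gives the corresponding statement for cosets. See \cite[Proposition 4.16--Theorem 4.18]{DDPW08}.
\item[(W3)] If the blocks of $\delta$ containing $0$ and $d+1$ have sizes $2m_0+1$ and $2m_1+1$, then
\[
\pi_\delta:=\sum_{w\in W_\delta}u_w=[m_0]^!_{\fc_0}[m_1]^!_{\fc_1}\prod_{\text{blocks }R\subset[1..d]}[\,|R|\,]^!.
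\]
This is a product of Poincar\'e polynomials of types A and C \cite{Ma72}.
\end{enumerate}

\subsection{Words and matrix description}\label{sec:words}
A \emph{word} is a map $f:\Z\to\Z$ with $f(-p)=-f(p)$ and $f(p+D)=f(p)+n$. Its values are called \emph{letters}. We have $f(0)=0$ and $f(d+1)=r+1$, while $f(1),\dots,f(d)$ are arbitrary. Let $W$ act by $wf=f\circ w^{-1}$. Thus $\sigma_k$ swaps $f(k)$ and $f(k+1)$ for $0<k<d$, while $\sigma_0$ replaces $f(1)$ by $-f(1)$ and $\sigma_d$ replaces $f(d)$ by $n-f(d)$.

The \emph{content} of $f$ on a finite set $R$ is the vector $(|R\cap f^{-1}(j)|)_{j\in\Z}$. We call $f$ \emph{$\delta$-sorted} if it is weakly increasing on each block of $\delta$. The group $W_\delta$ can sort any word. Hence two words lie in the same $W_\delta$-orbit exactly when they have the same content on every block.

Let $\Lambda$ be the set of $\lambda=(\lambda_0,\dots,\lambda_{r+1})\in\N^{r+2}$ with sum $d$. Let $f_\lambda$ be the weakly increasing word in which $i$ occurs $\lambda_i$ times on $[1..d]$. Its fibres $R_i^\lambda=f_\lambda^{-1}(i)$ form an interval partition, again denoted by $\lambda$, and its stabilizer is $W_\lambda$. For $\nu\in\Lambda$, the map $w\mapsto wf_\nu$ therefore identifies the double cosets $W_\delta wW_\nu$ with the $W_\delta$-orbits in $Wf_\nu$. By (W1), the shortest element of a double coset gives the $\delta$-sorted word of the orbit.

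Let $\Theta_n$ consist of the $\Z\times\Z$ matrices $A=(a_{ij})$ over $\N$ with finite row sums and $a_{i+n,j+n}=a_{ij}$. Let $\Xi_{n,d}$ consist of those for which $a_{-i,-j}=a_{ij}$, the entries $a_{00}$ and $a_{r+1,r+1}$ are odd, and $\sum_{i=1}^n|A_i|=D$. These matrices are the usual labels \cite[Lemma 2.7]{FLLLW23} for the triples $(\lambda,g,\mu)$ with $\lambda,\mu\in\Lambda$ and $g$ shortest in $W_\lambda gW_\mu$:
\[
A=\kappa(\lambda,g,\mu)=\big(|R_i^\lambda\cap gR_j^\mu|\big)_{i,j\in\Z}.
\]
In other words, $A_i$ is the content of $gf_\mu$ on $R_i^\lambda$. We write $\mathrm{row}_\fc(A)=\lambda$, $\mathrm{col}_\fc(A)=\mu$, $g_A=g$, $u_A=u_g$ and $\ell_\bullet(A)=\ell_\bullet(g)$ for $\bullet\in\{\fc_0,\fa,\fc_d\}$.

For $T\in\Theta_n$, and for $A\in\Xi_{n,d'}$ with any $d'\in\N$, put
\[
[T]^!=\prod_{i=1}^n\prod_{j\in\Z}[t_{ij}]^!,\qquad
[A]^!_\fc=\big[\tfrac{a_{00}-1}2\big]^!_{\fc_0}\big[\tfrac{a_{r+1,r+1}-1}2\big]^!_{\fc_1}\prod_{(0,0)<(i,j)<(r+1,r+1)}[a_{ij}]^!,
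\]
where pairs are ordered lexicographically.

\subsection{Affine Hecke algebra and quantum Schur algebra}
The Hecke algebra $\HH$ has generators $\mathsf T_0,\dots,\mathsf T_d$ over $\mathbb{A}$. They satisfy the braid relations of $W$ and, for $0<k<d$,
\[
(\mathsf T_0-q_0^{-1})(\mathsf T_0+q_1)=(\mathsf T_k-q^{-1})(\mathsf T_k+q)=(\mathsf T_d-q_1^{-1})(\mathsf T_d+q_0^{-1})=0.
\]
We work with $H_0=q_0\mathsf T_0$, $H_k=q\mathsf T_k$ and $H_d=q_1\mathsf T_d$, for which
\begin{equation}\label{eq:quad}
(H_k-1)(u_kH_k+1)=0\qquad(0\le k\le d).
\end{equation}
Their products $H_w$ along reduced expressions form an $\mathbb{A}$-basis of $\HH$, so identities may be checked over the fraction field of $\mathbb{A}$. For a finite set $X\subset W$ put
\[
\langle X\rangle=\sum_{w\in X}u_wH_w,\qquad x_\delta=\langle W_\delta\rangle.
\]
The element $\langle X\rangle$ is the one denoted by $T_X$ in \cite{LY25}. If $\sigma_k\in W_\delta$, then $x_\delta$ is a left and a right multiple of $1+u_kH_k$, so $H_kx_\delta=x_\delta H_k=x_\delta$. Consequently
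\begin{equation}\label{eq:absorb}
x_\delta H_{yw}=x_\delta H_w,\qquad H_{wy}x_\delta=H_wx_\delta\qquad(y\in W_\delta,\ w\in W).
\end{equation}

The affine quantum Schur algebra is $\mathbb{S}^\fc_{n,d}=\mathrm{End}_\HH\big(\bigoplus_{\lambda\in\Lambda}x_\lambda\HH\big)$. For $A=\kappa(\lambda,g,\mu)$, its basis element $e_A$ sends $x_\mu$ to $\langle W_\lambda gW_\mu\rangle\in x_\lambda\HH$ and kills the other summands.

\section{Multiplication formula}\label{sec:mult}

\subsection{Double coset sums}
Fix $\nu\in\Lambda$. For a word $f=wf_\nu$ put
\[
v_f=H_wx_\nu.
\]
By \eqref{eq:absorb}, this is well defined, and $x_\delta v_f$ depends only on the $W_\delta$-orbit of $f$. For $0<k<d$ we have
\begin{equation}\label{eq:rule}
H_kv_f=\begin{cases}
v_{\sigma_kf},&\text{if }f(k)\le f(k+1),\\
u^{-1}v_{\sigma_kf}+(1-u^{-1})v_f,&\text{if }f(k)>f(k+1).
\end{cases}
\end{equation}
Indeed, by \eqref{eq:quad} the first expression holds when $\ell(\sigma_kw)>\ell(w)$, and the second holds otherwise. If $f(k)\ne f(k+1)$, then (W1) selects the stated case, since $f_\nu$ is weakly increasing. If $f(k)=f(k+1)$, both expressions equal $v_f$.

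\begin{lemma}\label{lem:coset}
Let $\delta$ be an interval partition and let $g$ be shortest in $W_\delta gW_\nu$. Let $\eta$ be the interval partition with blocks $R\cap gR_j^\nu$, where $R$ is a block of $\delta$ and $j\in\Z$. Then
\[
\langle W_\delta gW_\nu\rangle=\frac{u_g}{\pi_\eta}\,x_\delta v_f\qquad\text{for all }f\in W_\delta gf_\nu.
\]
In particular, if $\lambda\in\Lambda$ and $f\in Wf_\nu$ has content $C_i$ on $R_i^\lambda$ for all $i$, then
\begin{equation}\label{eq:read}
e_C(x_\nu)=\frac{u_C}{[C]^!_\fc}\,x_\lambda v_f.
\end{equation}
\end{lemma}

\begin{proof}
We may take $f=gf_\nu$. This word is $\delta$-sorted, so the blocks of $\eta$ are indeed intervals, and $W_\eta=W_\delta\cap gW_\nu g^{-1}$. By (W2), $\langle W_\delta gW_\nu\rangle=u_g\langle Y\rangle v_f$ and $x_\delta=\langle Y\rangle x_\eta$. For $y\in W_\eta$ we have $H_yv_f=H_{yg}x_\nu=v_{yf}=v_f$. Hence $x_\eta v_f=\pi_\eta v_f$, which proves the first formula. When $\delta=\lambda$, (W3) gives $\pi_\eta=[C]^!_\fc$.
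\end{proof}

\subsection{A rough formula: the sum over \texorpdfstring{$T$}{T}}\label{sec:rough}
From now on $A=\kappa(\mu,g_A,\nu)$, and $B=\kappa(\lambda,g_B,\mu)$ is \emph{tridiagonal}: $b_{ij}=0$ for $|i-j|>1$. Cut each $R_i^\mu$, from left to right, into intervals
\[
R_i^-,\ R_i^\circ,\ R_i^+\qquad\text{of sizes}\qquad b_{i-1,i},\ b_{ii},\ b_{i+1,i}.
\]
They form an interval partition $\delta$ with $R_i^+=-R_{-i}^-$, $0\in R_0^\circ$ and $d+1\in R_{r+1}^\circ$. By (W3), $\pi_\delta=[B]^!_\fc$.

By (W1), $g_B$ is increasing on each $R_i^\mu$ and $g_B^{-1}$ is increasing on each $R_i^\lambda$. Therefore, from left to right,
\begin{equation}\label{eq:blocks}
R_i^\lambda=g_BR_{i-1}^+\sqcup g_BR_i^\circ\sqcup g_BR_{i+1}^-.
\end{equation}
Since $g_B(0)=0$, it follows that $g_B$ fixes each $R_i^\circ$ pointwise and moves the adjacent intervals $R_{i-1}^+$ and $R_i^-$ past each other, keeping the order within each. The pairs with $1\le i\le r+1$ are those lying in $[1..d]$. If $\beta_i\in\langle\sigma_1,\dots,\sigma_{d-1}\rangle$ performs the $i$-th of these disjoint moves, then
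\begin{equation}\label{eq:factor}
H_{g_B}=H_{\beta_1}\cdots H_{\beta_{r+1}},\qquad u_B=u^{\ell_\fa(B)}.
\end{equation}

For $T\in\Theta_n$ define $T_\theta=(t_{ij}+t_{-i,-j})$ and $T^\dag=(t_{1-i,-j})$. Put
\[
\Theta_{B,A}=\{T\in\Theta_n\mid T_\theta\le A,\ |T_i|=b_{i-1,i}\text{ for all }i\}.
\]
For $T\in\Theta_{B,A}$, let $f_T$ be the $\delta$-sorted word with content
\begin{equation}\label{eq:fT}
T_i\ \text{ on }R_i^-,\qquad (A-T_\theta)_i\ \text{ on }R_i^\circ,\qquad T^\dag_i\ \text{ on }R_{i-1}^+\qquad(i\in\Z).
\end{equation}
Let $w_{A,T}$ be the shortest $w\in W_\mu$ such that $|R_i^-\cap wg_AR_j^\nu|=t_{ij}$ for all $i,j$. The next proof shows that it exists and is unique. It is automatically shortest in $W_\delta w_{A,T}$, so it is the element of the same name in \cite{LY25}.

\begin{proposition}\label{prop:rough}
We have
\[
e_Be_A(x_\nu)=\sum_{T\in\Theta_{B,A}}\frac{u_B\,u_{w_{A,T}}\,u_A}{[A-T_\theta]^!_\fc\,[T]^!}\;x_\lambda H_{g_B}v_{f_T}.
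\]
\end{proposition}

\begin{proof}
The double coset $W_\mu g_AW_\nu$ corresponds to the words with content $A_i$ on each $R_i^\mu$. If such a word has content $T_i$ on each $R_i^-$, then the symmetry $f(-p)=-f(p)$ forces the other contents in \eqref{eq:fT}, and $T\in\Theta_{B,A}$. Conversely every $f_T$ is such a word. Hence
\[
W_\mu g_AW_\nu=\bigsqcup_{T\in\Theta_{B,A}}W_\delta g_TW_\nu,
\]
where $g_T$ is shortest in its double coset and $g_Tf_\nu=f_T$. As $g_T$ is shortest in $g_TW_\nu$, (W2) shows that it lies in $W_\mu g_A$. Since $\ell(wg_A)=\ell(w)+\ell(g_A)$ for $w\in W_\mu$, we get $g_T=w_{A,T}g_A$ and $u_{g_T}=u_{w_{A,T}}u_A$.

Apply Lemma~\ref{lem:coset} to $g_T$. In $\pi_\eta$, the intervals $R_i^\circ$ contribute $[A-T_\theta]^!_\fc$. The intervals $R_i^-$ and $R_{i-1}^+$ with $1\le i\le r+1$ contribute the factorials of the rows $i$ and $1-i$ of $T$, and these rows fill one period. Thus
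\begin{equation}\label{eq:split}
e_A(x_\nu)=\sum_{T\in\Theta_{B,A}}\frac{u_{w_{A,T}}\,u_A}{[A-T_\theta]^!_\fc\,[T]^!}\;x_\delta v_{f_T}.
\end{equation}

By \eqref{eq:read}, $e_B$ acts on $x_\mu\HH$ as left multiplication by $u_B\pi_\delta^{-1}x_\lambda H_{g_B}$. For $y\in W_\delta$ we have $H_{g_B}H_y=H_{g_By}$, and $g_By\in W_\lambda g_B$ by \eqref{eq:blocks}. So \eqref{eq:absorb} gives $x_\lambda H_{g_B}x_\delta=\pi_\delta x_\lambda H_{g_B}$. Multiplying \eqref{eq:split} on the left by $u_B\pi_\delta^{-1}x_\lambda H_{g_B}$ now proves the proposition.
\end{proof}

\subsection{A formula in the Hecke algebra: the sum over \texorpdfstring{$S$}{S}}
Let $t,t'\in\N^\Z$ be finitely supported. Call a pair $(s,s')$ \emph{admissible} if $0\le s\le t$, $0\le s'\le t'$ and $|s|=|s'|$. For such a pair put
\begin{align*}
h_{t,t'}(s,s')&=\sum_ks_k\Big(t_{\le k}-\frac{s_k+1}2\Big)+\sum_l(t'_l-s'_l)\big(t_{<l}+s_{\ge l}-s'_{>l}\big),\\
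\llbracket s,s'\rrbracket&=\prod_l\qb{(s-s')_{<l}}{s'_l}[s'_l]^!=\prod_l\prod_{c=0}^{s'_l-1}\big[(s-s')_{<l}-c\big],\\
P_{t,t'}(s,s')&=(1-u^{-1})^{|s|}\,u^{-h_{t,t'}(s,s')}\qb ts\qb{t'}{s'}\llbracket s,s'\rrbracket.
\end{align*}
For other pairs put $P_{t,t'}(s,s')=0$.

\begin{lemma}\label{lem:cross}
Let $I$ and $J$ be adjacent intervals in $[1..d]$, with $I$ on the left, and let $\beta$ move them past each other. Let $f\in Wf_\nu$ be weakly increasing on $I$ with content $t'$, and on $J$ with content $t$. Then $H_\beta v_f$ is a sum of parts indexed by the admissible pairs $(s,s')$, with the following properties.
\begin{itemize}
\item[(a)] The part $(s,s')$ is a linear combination of vectors $v_{f'}$, where $f'$ has content $t-s+s'$ on $\beta J$ and $t'-s'+s$ on $\beta I$, and agrees with $f$ on the rest of $[1..d]$.
\item[(b)] The coefficients of this linear combination add up to $P_{t,t'}(s,s')$.
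\end{itemize}
\end{lemma}

\begin{proof}
Let $I=[a..a']$ and $G_p=H_{p+|J|-1}\cdots H_{p+1}H_p$. Since $\ell(\beta)=|I||J|$, we have $H_\beta=G_aG_{a+1}\cdots G_{a'}$. We expand $H_\beta v_f$ by \eqref{eq:rule}. The letters of $I$ are carried one at a time, largest first, through a string of $|J|$ letters. This string is initially $f|_J$ and moves one place to the left with each passage. A carried letter $j$ passes a letter $k\ge j$ with coefficient $1$. At a letter $k<j$ there are two terms. Either $j$ passes, with coefficient $u^{-1}$, or there is an \emph{exchange}, with coefficient $1-u^{-1}$: the letter $j$ takes the place of $k$ in the string, and $k$ is carried on.

Call a letter of the string \emph{old} if it was there at the start, and \emph{new} otherwise. We claim that each passage involves at most one exchange. If this holds for the passages before that of $j$, then the new letters are earlier letters of $I$, and so are at least $j$. The first letter $k$ exchanged with $j$ is therefore old. As the old letters are weakly increasing, all letters of the string to the right of $k$ are at least $k$. So $k$ reaches the end with coefficient $1$, which proves the claim.

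In each term, let $s$ be the content of the old letters removed and $s'$ the content of the new letters. Grouping the final terms by $(s,s')$ gives (a).

The passage of $j$ leaves $(s,s')$ unchanged with coefficient $u^{-(t-s)_{<j}}$. For $k<j$, it turns $(s-\ve_k,s'-\ve_j)$ into $(s,s')$ by an exchange with one of the $t_k-s_k+1$ old copies of $k$. The total coefficient of these exchanges is
\[
c_k=(1-u^{-1})\,u^{-(t-s)_{<k}}\sum_{m=0}^{t_k-s_k}u^{-m}=(1-u^{-1})\,u^{-(t-s)_{\le k}}[t_k-s_k+1].
\]
Assertion (b) is clear for $t'=0$. By induction on the number of letters carried, it remains to check that
\begin{equation}\label{eq:rec}
P_{t,t'}(s,s')=u^{-(t-s)_{<j}}P_{t,t'-\ve_j}(s,s')+\sum_{k<j}c_k\,P_{t,t'-\ve_j}(s-\ve_k,s'-\ve_j)
\end{equation}
for admissible $(s,s')$, where $j$ is the least index with $t'_j>0$.

Write $P_{t,t'}(s,s')=\qb{t'_j}{s'_j}Q$. Lowering $t'_j$ by one lowers $h$ by
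$t_{<j}+s_{\ge j}-s'_{>j}=(t-s)_{<j}+s'_j$. So the first term on the right of \eqref{eq:rec} is $u^{s'_j}\qb{t'_j-1}{s'_j}Q$. If $s'_j=0$, the sum over $k$ vanishes and we are done. If $s'_j>0$ and $s_{<j}=0$, both the sum and $Q$ vanish.

In the remaining case take $k<j$ with $s_k>0$, and lower each of $t'_j$, $s'_j$ and $s_k$ by one. This has the following effects.
\begin{itemize}
\item The first sum in $h$ drops by $t_{\le k}-s_k$. The second is unchanged, since only $l\ge j$ contribute to it.
\item The factor $\qb ts$ is multiplied by $[s_k]/[t_k-s_k+1]$.
\item The product $\llbracket s,s'\rrbracket$ loses the factor $[s_{<j}]$ at $l=j$ and is otherwise unchanged.
\end{itemize}
The $k$-th summand in \eqref{eq:rec} is therefore
\[
\frac{u^{s_{<k}}[s_k]}{[s_{<j}]}\qb{t'_j-1}{s'_j-1}Q,
\]
and this also holds when $s_k=0$. Since $\sum_{k<j}u^{s_{<k}}[s_k]=[s_{<j}]$, equation \eqref{eq:rec} is $Q$ times the Pascal rule
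\[
\qb{t'_j}{s'_j}=u^{s'_j}\qb{t'_j-1}{s'_j}+\qb{t'_j-1}{s'_j-1}.\qedhere
\]
\end{proof}

\subsection{The formula for tridiagonal generators}
For $T\in\Theta_{B,A}$ let
\[
\Gamma_T=\{S\in\Theta_n\mid S\le T,\ |S_i|=|S_i^\dag|\text{ for all }i\}.
\]
The pairs $(S_i,S_i^\dag)$ with $1\le i\le r+1$ list one period of rows of $S$. So choosing $S\in\Gamma_T$ means choosing an admissible pair for each $(t,t')=(T_i,T_i^\dag)$, $1\le i\le r+1$. Put
\begin{gather*}
n(S)=\sum_{i=1}^{r+1}|S_i|,\qquad
h(S,T)=\sum_{i=1}^{r+1}h_{T_i,T_i^\dag}(S_i,S_i^\dag),\qquad
\llbracket S\rrbracket=\prod_{i=1}^{r+1}\llbracket S_i,S_i^\dag\rrbracket,\\
A^{(T-S)}=A-(T-S)_\theta+\big((T-S)^\dag\big)_\theta\in\Xi_{n,d}.
\end{gather*}
These are the quantities of \cite[\S3.3]{LY25}. There the last matrix is written with the row shift $\widehat X=(x_{i+1,j})$, which satisfies $\widehat X_\theta=(X^\dag)_\theta$.

\begin{thm}\label{thm:main}
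Suppose that $B\in\Xi_{n,d}$ is tridiagonal. For every $A\in\Xi_{n,d}$ with $\mathrm{row}_\fc(A)=\mathrm{col}_\fc(B)$,
\[
e_Be_A=\sum_{T\in\Theta_{B,A}}\sum_{S\in\Gamma_T}(q^{-2}-1)^{n(S)}q_0^{\alpha_0}q_1^{\alpha_1}q^{\alpha}
\frac{[A^{(T-S)}]^!_\fc}{[A-T_\theta]^!_\fc[S]^![T-S]^!}\llbracket S\rrbracket\,e_{A^{(T-S)}}.
\]
Here, with $\Delta_\bullet=\ell_\bullet(w_{A,T})+\ell_\bullet(A)-\ell_\bullet(A^{(T-S)})$,
\[
\alpha_0=-\Delta_{\fc_0}+\Delta_{\fc_d},\qquad
\alpha_1=-\Delta_{\fc_0}-\Delta_{\fc_d},\qquad
\alpha=2\big(n(S)+h(S,T)-\ell_\fa(B)-\Delta_\fa\big).
\]
\end{thm}

\begin{proof}
Fix $T$, and apply Lemma~\ref{lem:cross} to the factors in \eqref{eq:factor} in turn. They act on disjoint intervals, so $H_{g_B}v_{f_T}$ splits into parts indexed by $S\in\Gamma_T$. The coefficients in the part $S$ add up to
\[
\prod_{i=1}^{r+1}P_{T_i,T_i^\dag}(S_i,S_i^\dag)=(u-1)^{n(S)}u^{-n(S)-h(S,T)}\frac{[T]^!}{[S]^![T-S]^!}\llbracket S\rrbracket.
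\]

Put $Z=(T-S)^\dag+S$. A word $f$ in this part has content $Z_i$ on $g_BR_{i-1}^+$ and $Z_i^\dag$ on $g_BR_i^-$. This holds for $1\le i\le r+1$ by Lemma~\ref{lem:cross}(a), and then for all $i$ by the symmetries of words. On $g_BR_i^\circ=R_i^\circ$ its content is still $(A-T_\theta)_i$. By \eqref{eq:blocks}, its content on $R_i^\lambda$ is
\[
Z_i+(A-T_\theta)_i+Z^\dag_{i+1}=(A-T_\theta+Z_\theta)_i=C_i,\qquad\text{where }C=A^{(T-S)}.
\]
By \eqref{eq:read}, all these words give the same vector $x_\lambda v_f=u_C^{-1}[C]^!_\fc\,e_C(x_\nu)$. Substituting in Proposition~\ref{prop:rough}, we find that $(T,S)$ contributes
\[
(u-1)^{n(S)}\cdot\frac{u_B\,u_{w_{A,T}}\,u_A}{u_C\,u^{n(S)+h(S,T)}}\cdot
\frac{[C]^!_\fc}{[A-T_\theta]^!_\fc[S]^![T-S]^!}\llbracket S\rrbracket\,e_C
\]
to $e_Be_A$. The middle factor equals $q_0^{\alpha_0}q_1^{\alpha_1}q^\alpha$, because $u=q^{-2}$, $u_0=q_0^{-1}q_1^{-1}$, $u_d=q_0q_1^{-1}$ and $u_B=u^{\ell_\fa(B)}$.
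\end{proof}

\begin{example}
Take $r=0$, $d=2$ and $\lambda=(1,1)$, and write $e(g)$ for $e_{\kappa(\lambda,g,\lambda)}$. Let $A=B=\kappa(\lambda,\sigma_1,\lambda)$. There are four matrices $T$. The pairs $(f_T(1),f_T(2))$ are $(1,0)$, $(-1,0)$, $(1,2)$, $(-1,2)$, and the elements $w_{A,T}$ are $1$, $\sigma_0$, $\sigma_2$, $\sigma_0\sigma_2$. Only the first word allows an exchange, and the theorem gives
\begin{align*}
e(\sigma_1)^2={}&u(1+u_0)(1+u_2)\,e(1)+(u-1)\,e(\sigma_1)\\
&+(1+u_0)\,e(\sigma_1\sigma_0\sigma_1)+(1+u_2)\,e(\sigma_1\sigma_2\sigma_1)+e(\sigma_1\sigma_0\sigma_2\sigma_1).
\end{align*}
This agrees with the direct expansion of $u^2x_\lambda H_1x_\lambda H_1x_\lambda$.
\end{example}

\appendix
\section{The exponents in terms of matrix entries}

Closed expressions for the lengths in Theorem~\ref{thm:main} are given in \cite[Lemma 3.6, Proposition 4.2]{LY25}. Such expressions can also be read off from words. It suffices to find $\ell_{\fc_0}$, $\ell_{\fc_d}$ and
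\[
\inv=2\ell_\fa+3\ell_{\fc_0}+3\ell_{\fc_d}.
\]

\begin{proposition}
For $C\in\Xi_{n,d}$ and $T\in\Theta_{B,A}$,
\begin{align*}
\ell_{\fc_0}(C)&=\sum_{i<0<j}c_{ij},& \ell_{\fc_0}(w_{A,T})&=\sum_{j>0}t_{0j},\\
\ell_{\fc_d}(C)&=\sum_{i<r+1<j}c_{ij},& \ell_{\fc_d}(w_{A,T})&=\sum_{j>r+1}t_{r+1,j},\\
\inv(C)&=\sum_{i=1}^n\sum_{k>i}\sum_{l<j}c_{ij}c_{kl},& \inv(w_{A,T})&=\sum_{i=1}^n\sum_{l<j}t_{ij}(2A-T-T_\theta)_{il}.
\end{align*}
\end{proposition}

\begin{proof}
Let $g$ be shortest in $gW_\nu$ and put $f=gf_\nu$. We claim that
\[
\ell_{\fc_0}(g)=|\{p<0\mid f(p)>0\}|,\qquad \ell_{\fc_d}(g)=|\{p<d+1\mid f(p)>r+1\}|,
\]
and that $\inv(g)$ counts the inversions of $f$, namely the pairs $p<p'$ with $f(p)>f(p')$, up to simultaneous translation by $D$. This is clear for $g=1$. If $\ell(\sigma_kg)<\ell(g)$, then $\sigma_kg$ is the shortest element of a different coset, so $\sigma_kf\ne f$, and $f(k)>f(k+1)$ by (W1). In each period, $\sigma_k$ reverses two decreasing adjacent pairs if $0<k<d$, and one decreasing consecutive triple otherwise. The three counts thus drop by $(1,0,3)$, $(0,0,2)$ or $(0,1,3)$ according as $k=0$, $0<k<d$ or $k=d$. The claim follows by induction.

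Taking $g=g_C$ gives the left column. For the right column, subtract the counts for $g_Af_\nu$ from those for $f_T$. The two words have the same content on each $R_i^\mu$ and the former is $\mu$-sorted, so only contributions from within these blocks remain. For the first two counts they come from $R_0^-$ and $R_{r+1}^-$. There are $\sum_{l<j}t_{ij}(A-T)_{il}$ inversions between $R_i^-$ and the rest of $R_i^\mu$. The inversions between $R_{-i}^\circ$ and $R_{-i}^+$ mirror those between $R_i^-$ and $R_i^\circ$, of which there are $\sum_{l<j}t_{ij}(A-T_\theta)_{il}$. Summing over one period gives the last formula.
\end{proof}

\end{document}
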